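\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\PV}{\mathrm{PV}\!}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{One-loop energy-momentum tensor in a pair-creating background beyond
the leading order in the field duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the renormalized mean energy-momentum tensor and current density
of the Dirac field in a uniform electric field of arbitrary strength and long
duration $T$, with a parallel magnetic field. The electric field is either a
general slowly varying pulse of fixed sign or a smoothly switched $T$-constant
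field. Earlier calculations gave the leading terms at large $T$, with a
remainder at least as large as the Heisenberg--Euler contribution. We find all
terms of the tensor that survive as $T\to\infty$ and prove that the error is
$O(T^{-1+\epsilon})$. For the current the error is $O(T^{-2+\epsilon})$. For
the vacuum initial state, the tensor is that of a classical gas of created
pairs plus a Heisenberg--Euler term in which each Landau level is weighted by
the probability that no pair is created. In the transverse pressure and the
trace, this amounts to stopping the proper-time integral at an explicit
distance before its first pole and adding an explicit memory integral. For the
thermal initial state we obtain a single representation whose error is uniform
in the temperature. It shows that at high temperatures the range in which
back-reaction can be neglected becomes narrower, not wider.
\end{abstract}

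\section{Introduction}

Quantum field theory in an external background describes strong-field
processes as long as the quantized matter reacts weakly on the background.
This reaction is measured by the mean current density and the mean
energy-momentum tensor (EMT). In a weak and slowly varying electromagnetic
field, both follow from the Lagrangian of Heisenberg and Euler \cite{HE}. When
the electric field approaches $E_c=M^2/|q|$, where $M$ and $q$ are the
particle mass and charge, the vacuum decays \cite{S51}. The Heisenberg--Euler
Lagrangian then determines $in$--$out$ matrix elements. The mean values are
different, and they depend on the whole history of the field \cite{FGS}.

Gavrilov and Gitman \cite{GG08} calculated these mean values for a field that
is constant during a long time $T$. They wrote the EMT as the real part of the
Heisenberg--Euler tensor plus a contribution of pair creation, and found the
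leading terms of the latter. These grow as $T^2$ in the energy density and
longitudinal pressure, as $\ln T$ in the transverse pressure, and as $T$ in
the current. They also treated a thermal initial state in several limiting
regimes and derived consistency restrictions on the field; see also
\cite{GGPRL}. The leading terms have since been obtained in any dimension
\cite{GGY}, for a field of finite spatial extent \cite{BGG}, and for general
slowly varying pulses \cite{GG17}; see also \cite{AAS}. In these results the
neglected part of the pair contribution is at least as large as the
Heisenberg--Euler term, which does not grow with $T$. They therefore leave
open what becomes of that term in the mean values when the vacuum is unstable.

Other approaches cover parts of this question. Kinetic models use a local
Schwinger source and add a polarization current to conserve energy
\cite{GKM,KME}. Exact renormalized mode integrals are available
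\cite{Zahn,ABBK}, but they require the solution of the mode equations.
Explicit results exist for weak fields \cite{BL} and, in two dimensions, for
small mass \cite{GM}. Closest to the present work is that of Copinger,
Fukushima and Pu \cite{CFP}. For an everlasting constant field they expressed
the $in$--$in$ scalar condensate as a proper-time integral ending at the first
pole $\pi/|qE|$, using the contours of \cite{FGS}; see also \cite{FM}. They cut
off the divergence at this pole with the ultraviolet cutoff, and on the lowest
Landau level they obtained the factor $1-\exp(-\pi M^2/|qE|)$. We shall find
such a factor on every level. We shall also show that the distance to the pole
is a finite physical quantity, and calculate it.

In this article we determine the mean EMT up to terms that vanish as
$T\to\infty$, and the current through order $T^{-1}$, where its
Heisenberg--Euler part appears. No expansion is made in the field strength,
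the mass or the temperature, and the remainders are bounded.

In Section 2 we specify the backgrounds and give exact expressions for the
renormalized mean values. Section 3 treats the vacuum initial state; the main
results are (\ref{vacT}), (\ref{vacj}) and the closed forms (\ref{plus}),
(\ref{stop}). Section 4 treats the thermal state; the results are (\ref{thT}),
(\ref{thj}). Section 5 contains a discussion. The remainder estimates are
proved in the Appendix. We use Gaussian units with $\hbar=c=1$.

\section{Setting of the problem}

Let a uniform electric field $E(t)$ and a constant magnetic field $B$ point
along the $x^3$-axis. We put
\begin{equation}
\E(t)=qE(t)\ge0,\qquad b=|qB|,\qquad \kappa(t)=\int_{-\infty}^t\E(t')\,dt' ,
\end{equation}
so that $\kappa$ is the increment of kinetic momentum. Two families of fields
are considered.

\begin{itemize}
\item[(S)] \emph{Slowly varying pulses}: $\E(t)=\phi(t/T)$, where $\phi\ge0$
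is any Schwartz function. The observation time $t$ is arbitrary.
\item[(C)] \emph{The $T$-constant field}: $\E(t)\ge0$ is a fixed smooth
function, zero for $t\le0$ and equal to a positive constant for $t\ge\tau$.
The observation time obeys $T/2\le t\le T$. A later switching off is
irrelevant by causality.
\end{itemize}

We let $T\to\infty$ with $M>0$, $b$ and the profile fixed. The number
$\epsilon>0$ is arbitrary. The constants in the remainders may depend on these
data, but not on $t$. The letters $c,C$ denote positive constants.

The Dirac Hamiltonian is $\alpha_3k+\mathcal H_\perp$. Here $k=p+\kappa(t)$,
$p$ is the conserved longitudinal momentum, and $\mathcal H_\perp$
anticommutes with $\alpha_3$. On the $l$-th Landau level
$\mathcal H_\perp^2=m^2=M^2+2lb$. Each mode $(p,m)$ is therefore a two-level
system with the Hamiltonian $m\sigma_1+k\sigma_3$. The sums over levels and
over modes are
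\begin{equation}
\int d\varrho=\frac b{2\pi}\sum_{l\ge0}(2-\delta_{l0}),\qquad
\int d\Pi=\int d\varrho\int\frac{dp}{2\pi},
\end{equation}
with $d\varrho=dm^2/2\pi$ for $b=0$. We shall need the functions
\begin{equation}
\begin{split}
Z(s)&=\int d\varrho\,e^{-m^2s}=\frac{b\coth bs}{2\pi}e^{-M^2s},\\
Y(s)&=\int d\varrho\,\frac{m^2-M^2}2e^{-m^2s}
=\frac{b^2e^{-M^2s}}{4\pi\sinh^2bs}.
\end{split}
\end{equation}
Let $\psi$ be the normalized positive-energy $in$-solution. The unit vector
$\bn=\psi^\dagger\boldsymbol\sigma\psi$ obeys
\begin{equation}
\frac{d\bn}{dt}=2\bh\times\bn,\qquad \bh=(m,0,k),\qquad \omega=|\bh|,
\label{bloch}
\end{equation}
and tends to $\ba_0=\bh/\omega$ as $t\to-\infty$.

The initial occupation numbers are
$f_\pm=[e^{\beta(\omega_0-\mu_\pm)}+1]^{-1}$, where
$\omega_0=\sqrt{p^2+m^2}$. We write $f=f_++f_-$ and $F=1-f$; the vacuum has
$F=1$. We assume that $\beta|\mu_\pm|$ stays below a fixed constant. Then,
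uniformly in $\beta$,
\begin{equation}
|\partial_p^rF|\le C_r\,\omega_0^{-r},\qquad r=0,1,2,\dots \label{Fb}
\end{equation}
This is the only property of $F$ used in the Appendix.

With charge-symmetric ordering, the unrenormalized mean values are
\begin{equation}
\langle j^3\rangle=-q\int d\Pi\,Fn_3,\qquad
\langle T_{\mu\mu}\rangle=-\int d\Pi\,F\,\bv_\mu\cdot\bn , \label{bare}
\end{equation}
\[
\bv_0=\bh,\qquad \bv_1=\bv_2=\Big(\frac{m^2-M^2}{2m},0,0\Big),\qquad
\bv_3=(0,0,k).
\]
The only other nonzero components are the constant charge density
$\langle j^0\rangle$ and $\langle T^{03}\rangle=\kappa\langle j^0\rangle/q$.

We recall next the real part of the Heisenberg--Euler Lagrangian,
\begin{equation}
\mathcal L=-\frac1{8\pi^2}\,\PV\int_0^\infty\frac{ds}{s^3}e^{-M^2s}
\Big[bs\coth(bs)\,\E s\cot(\E s)-1-\frac{s^2}3(b^2-\E^2)\Big],
\end{equation}
and the tensor associated with it in \cite{GG08},
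\begin{equation}
T^{HE}_{00}=-T^{HE}_{33}=(\E\partial_\E-1)\mathcal L,\qquad
T^{HE}_{11}=T^{HE}_{22}=(1-b\partial_b)\mathcal L .
\end{equation}
On $\E\cot\E s$ the operator $\E\partial_\E-1$ acts as $s\partial_s$, while
$(1-b\partial_b)Z=2sY$. After an integration by parts, $T^{HE}_{\mu\mu}$ is
thus the renormalized value of
\begin{equation}
-\int d\varrho\;\eta_\mu\frac{m^2}{4\pi}\,\PV\int_0^\infty ds\,
e^{-m^2s}\,\E\cot\E s, \label{HEbare}
\end{equation}
where $\eta_0=-\eta_3=1$ and $\eta_1=\eta_2=1-M^2/m^2$. Let
$\Psi=\Gamma'/\Gamma$ and $\nu=m^2/2\E$. Continuation of the standard formula
$\int_0^\infty e^{-2zx}(\coth x-1/x)\,dx=\ln z-\Psi(z)-1/(2z)$ to imaginary
$z$ gives
\begin{equation}
\PV\int_0^\infty ds\,e^{-m^2s}\Big(\E\cot\E s-\frac1s\Big)=-g(\nu),\qquad
g(\nu)=\re\Psi(i\nu)-\ln\nu . \label{g}
\end{equation}
Let $T^{(2)}_{\mu\mu}$ be the Taylor polynomial of $T^{HE}_{\mu\mu}$ of degree
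two in $\E$, at fixed $b$. Then
\begin{equation}
T^{HE}_{\mu\mu}=T^{(2)}_{\mu\mu}+\int d\varrho\,\eta_\mu(U-U_2),\qquad
U=\frac{m^2}{4\pi}g(\nu),\quad U_2=\frac{\E^2}{12\pi m^2}. \label{HEsplit}
\end{equation}

To renormalize (\ref{bare}) we use Pauli--Villars fields in their vacuum state
and the same counterterms as in $\mathcal L$. At large $\omega$ one has
$\bn\sim\ba_0+\ba_1+\ba_2+\dots$ (Appendix A.1), where
$\ba_1=(0,m\E/2\omega^3,0)$ and
\begin{equation}
\ba_2=\Big(\frac{3mk\E^2}{4\omega^7}-\frac{m\dot\E}{4\omega^5}\Big)(-k,0,m)
-\frac{m^2\E^2}{8\omega^7}\,\bh . \label{a2}
\end{equation}
The first and third components of $\bn-\ba_0-\ba_2$ are
$O(\omega^{-5})$.\footnote{This requires a smooth field. A jump of $\E$ would
excite a mode of large momentum with probability
$|\ba_1|^2/4=m^2\E^2/16\omega^6$, and the energy of these excitations diverges
logarithmically. This is why the switching in (C) is smooth.} Their
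contribution to (\ref{bare}) converges, and it vanishes for infinitely heavy
regulators. Under the regulator sum, integration over $k$ gives
\[
-\int\frac{dk}{2\pi}\,\bv_\mu\cdot(\ba_0+\ba_2)
=-\eta_\mu\frac{m^2}{4\pi}\int_0^\infty ds\,e^{-m^2s}
\Big(\frac1s-\frac{\E^2s}3\Big),
\]
and the corresponding term of the current is $q\dot\E/6\pi m^2=\dot U_2/E$.
The right-hand side consists of the first two terms of (\ref{HEbare}), which
renormalize to $T^{(2)}_{\mu\mu}$. We obtain the exact expressions
\begin{equation}
\begin{gathered}
\langle T_{\mu\mu}\rangle_{ren}=T^{(2)}_{\mu\mu}
+\int d\Pi\,\bv_\mu\cdot\mathbf R,\qquad
\langle j^3\rangle_{ren}=\frac{\dot T^{(2)}_{00}}E+q\int d\Pi\,R_3,\\
\mathbf R=f\,(\ba_0+\ba_2)+F\,(\ba_0+\ba_2-\bn).
\end{gathered}\label{exact}
\end{equation}
Quotients by $E$ or $\E$ are defined by continuity at the zeros of the field.

\section{Vacuum initial state}

\subsection{Contribution of the created particles}

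In a constant field the differential mean number of created pairs is \cite{Nik}
\begin{equation}
P=e^{-2\pi\nu}=e^{-m^2s_1},\qquad s_1=\pi/\E .
\end{equation}
Below, $P$ always refers to the field at the observation time. The created
particles fill a range of momenta of length $\sim T$ and have energies
$\sim T$. Their distribution $\aleph(p,m)$ is therefore needed through order
$T^{-2}$.

For the family (S) we regard $s_1$ as a function of $\kappa$. The mode $p$
passes through $k=0$ when $\kappa=-p$, and we define
\begin{equation}
\aleph=e^{-m^2s_1}\Big(1+\frac{m^4}8\,\partial_\kappa^2s_1\Big)
\Big|_{\kappa=-p}. \label{aleph}
\end{equation}
We put $\aleph=0$ if the mode never reaches $k=0$, or if $\E=0$ there. The
correction in (\ref{aleph}) is the one suggested by the complex-time formula
for a nonlinear Landau--Zener sweep; see \cite{AIS}. In Appendix A.2 we prove
that (\ref{aleph}) is the transition probability up to $O(T^{-3+\epsilon})$,
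whether or not it is small.

The pulse $\E_0\cosh^{-2}(t/T)$ provides a check. Here
$s_1=\frac{\pi T}2(\kappa_1^{-1}+\kappa_2^{-1})$, with $\kappa_1=-p$ and
$\kappa_2=2\E_0T+p$. For $\kappa_i\sim T$ the exact solution \cite{NN} gives
$\ln\aleph=-\pi T\sum_i(\sqrt{\kappa_i^2+m^2}-\kappa_i)$ up to exponentially
small terms. Its expansion through $m^4$ agrees with (\ref{aleph}).

For the family (C) we define
$\aleph=\lim_{t\to\infty}\frac12(1-\ba_0\cdot\bn)$, with the field left on.
This function does not depend on $T$. The difference $\aleph-P\,\Theta(-p)$,
where $\Theta$ is the step function, decreases faster than any power of
$\omega_0$ (Appendix A.2).

In both cases we separate a classical gas of particles born at $k=0$:
\begin{equation}
\ba_0+\ba_2-\bn=2\aleph\,\Theta(k)\,\ba_0+\bd . \label{d}
\end{equation}
The products $\bv_\mu\cdot\ba_0$ equal $\omega$, $(m^2-M^2)/2\omega$ and
$k^2/\omega$, which are the energy and the pressures of a classical particle.
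The remainder $\bd$ is not small near $k=0$, and we now calculate its
contribution.

\subsection{Contribution of vacuum polarization}

Let $\bn^0(k)$ be the solution of (\ref{bloch}) in a constant field $\E$ which
tends to $\ba_0$ as $k\to-\infty$, and put
$\boldsymbol\Delta=(1-2P\Theta(k))\ba_0-\bn^0$. With $x=k\sqrt{2/\E}$, the
spinor obeys $i\partial_x\psi=(\frac x2\sigma_3+\sqrt\nu\,\sigma_1)\psi$. Hence
\[
\psi=e^{-\pi\nu/4}\big(e^{-i\pi/4}\sqrt\nu\,D_{i\nu-1}(z),\;D_{i\nu}(z)\big),
\qquad z=e^{3\pi i/4}x .
\]
For $|\arg z|<3\pi/4$ the parabolic cylinder function behaves as
$D_a(z)\simeq z^ae^{-z^2/4}$. For $\pi/4<\arg z<5\pi/4$ one must add
$-\sqrt{2\pi}\,e^{i\pi a}z^{-a-1}e^{z^2/4}/\Gamma(-a)$ \cite{Bat}. The
relative errors are $O(z^{-2})$ locally uniformly in complex $a$, so the
expansions can be differentiated in $a$. With $\varphi=x^2/4+\nu\ln|x|$ we get
\[
\psi\simeq(0,e^{i\varphi})\quad(x\to-\infty),\qquad
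\psi\simeq\big(\sqrt{1-P}\,e^{i\vartheta-i\varphi},\sqrt P\,e^{i\varphi}\big)
\quad(x\to+\infty),
\]
where $\vartheta=\arg\Gamma(1+i\nu)-\pi/4$ and
$d\vartheta/d\nu=\re\Psi(i\nu)$.

Differentiating the equation for $\psi$ with respect to $\sqrt\nu$ shows that
$n^0_1=\partial_x(i\psi^\dagger\partial_{\sqrt\nu}\,\psi)$. Therefore, as
$X\to\infty$,
\[
\int_{-X}^Xn_1^0\,dx=2\sqrt\nu\,(1-P)\,[2\ln X-\re\Psi(i\nu)]+o(1).
\]
The same integral of $(1-2P\Theta)m/\omega$ equals
$2\sqrt\nu(1-P)(2\ln X-\ln\nu)+o(1)$. Thus $\int\Delta_1dk=m(1-P)g(\nu)$.
Next, (\ref{bloch}) implies $\partial_k(\bh\cdot\bn^0)=n_3^0$, and so
\begin{equation}
\partial_k\,(k\,\bh\cdot\boldsymbol\Delta)=m\Delta_1+2k\Delta_3 .
\label{virial}
\end{equation}
Since $\bh\cdot\boldsymbol\Delta=O(k^{-2})$ (Appendix A.1), the left-hand side
integrates to zero. These two relations determine all the components:
\begin{equation}
\int\frac{dk}{2\pi}\,\bv_\mu\cdot\boldsymbol\Delta=\eta_\mu(1-P)\,U .
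\label{const}
\end{equation}
In a constant field $\bd$ becomes $\bd^0=\boldsymbol\Delta+\ba_2$, and
\begin{equation}
\int\frac{dk}{2\pi}\,\bv_\mu\cdot\bd^0=\eta_\mu V,\qquad V=(1-P)U-U_2 .
\label{V}
\end{equation}

We return to the actual field, keeping the weight $F$ for later use. Let
$F_\kappa$ be its value at $p=-\kappa(t)$. In Appendix A.4 we prove that, for
both families,
\begin{align}
\int d\Pi\,F\,\bv_\mu\cdot\bd&=\int d\varrho\,\eta_\mu F_\kappa V
+O(T^{-1+\epsilon}),\label{K1}\\
\int d\Pi\,F\,d_3&=\int d\varrho\Big[\frac m\pi F_\kappa P
+\frac1\E\frac{d(F_\kappa V)}{dt}\Big]+O(T^{-2+\epsilon}).\label{K2}
\end{align}
Now put $F=1$ and use (\ref{HEsplit}), (\ref{exact}) and (\ref{d}). The vacuum
mean values are
\begin{align}
\langle T_{\mu\mu}\rangle_{ren}&=2\int_{k>0}d\Pi\,\aleph\;\bv_\mu\cdot\ba_0
+T^{pol}_{\mu\mu}+O(T^{-1+\epsilon}),\label{vacT}\\
\langle j^3\rangle_{ren}&=2q\int_{k>0}d\Pi\,\aleph\,\frac k\omega
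+\frac q\pi\int d\varrho\,mP+\frac1E\frac{dT^{pol}_{00}}{dt}
+O(T^{-2+\epsilon}),\label{vacj}
\end{align}
where
\begin{equation}
T^{pol}_{\mu\mu}=T^{HE}_{\mu\mu}-\int d\varrho\;\eta_\mu\,e^{-\pi m^2/\E}\,
\frac{m^2}{4\pi}\Big[\re\Psi\Big(\frac{im^2}{2\E}\Big)
-\ln\frac{m^2}{2\E}\Big]. \label{pol}
\end{equation}
Thus the Heisenberg--Euler term $U$ of each level enters with the weight
$1-P$. For $\E\ll M^2$ the change is exponentially small. For $\E\gtrsim M^2$
it is not suppressed. The second term of (\ref{vacj}) is the polarization
current that kinetic models introduce to conserve energy \cite{GKM}.

\subsection{Proper-time representation}

The sums over Landau levels can be done in closed form. Consider the family
(S) at fixed $t/T$, with $\E(t)>0$. One has
$|\partial_\kappa^rs_1|\le C_rs_1^{2r+1}T^{-r}$, and hence
$|\aleph-P|\le C(k/T+T^{-2})e^{-cm^2}$ for $k>0$.

In $T_{00}+T_{33}$ the polarization terms cancel. The kinetic weight is
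$\omega+k^2/\omega=\partial_k(k\omega)$. It differs from $2k$ by a function
that decreases as $k^{-3}$ and has the integral $m^2/2$ over $k>0$. Therefore
\begin{multline}
\langle T_{00}+T_{33}\rangle_{ren}=\frac2\pi\int_0^\kappa d\kappa'\,
(\kappa-\kappa')\Big[Z(s_1)+\frac18Z''(s_1)\,\partial_\kappa^2s_1\Big]_{\kappa'}\\
-\frac1{2\pi}Z'(\pi/\E)+O(T^{-1+\epsilon}). \label{plus}
\end{multline}

The other two independent combinations are $Q=T_{11}$ and $Q=T_{00}-T_{33}$.
For the first we put $y=(m^2-M^2)/2$ and $Y_Q=Y$. For the second we put
$y=m^2$ and $Y_Q=-Z'$. By (\ref{vacT}),
\[
\langle Q\rangle_{ren}=Q^{HE}+\int d\varrho\,\frac y{2\pi}
\Big[2\int_0^\kappa\frac{\aleph\,dk}\omega-Pg\Big]+O(T^{-1+\epsilon}).
\]
The bound on $\aleph-P$ gives
\[
2\int_0^\kappa\frac{\aleph\,dk}\omega=P\ln\frac{4\kappa^2}{m^2}
+2\int_0^\kappa\frac{e^{-m^2s_1(\kappa')}-P}{\kappa-\kappa'}\,d\kappa'
+O(T^{-1}e^{-cm^2}).
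\]
On the other hand, the periodicity of the cotangent and (\ref{g}) give, for
small $\Delta s>0$,
\[
\PV\int_{\pi/\E-\Delta s}^\infty ds\,e^{-m^2s}\E\cot\E s
=-P\,[\,g+\ln(e^\gamma m^2\Delta s)\,]+O(\Delta s\,e^{-cm^2}),
\]
where $\gamma$ is Euler's constant. The logarithms agree for
$\Delta s=e^{-\gamma}/4\kappa^2$. We arrive at
\begin{multline}
\langle Q\rangle_{ren}=Q^{HE}+\frac1{2\pi}\,\PV\int_{s_*}^\infty ds\,
Y_Q(s)\,\E\cot\E s\\
+\frac1\pi\int_0^\kappa\frac{Y_Q(s_1(\kappa'))-Y_Q(\pi/\E)}{\kappa-\kappa'}\,
d\kappa'+O(T^{-1+\epsilon}), \label{stop}
\end{multline}
\begin{equation}
s_*=\frac\pi\E-\frac{e^{-\gamma}}{4\kappa^2}. \label{sstar}
\end{equation}
By (\ref{HEbare}), $Q^{HE}$ is the renormalized value of
$-(2\pi)^{-1}\PV\int_0^\infty Y_Q\,\E\cot\E s\,ds$. The first two terms of
(\ref{stop}) are therefore the Heisenberg--Euler integral stopped at $s_*$,
with its counterterms unchanged. The third term is the memory of the earlier
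values of the field. Equations (\ref{plus}) and (\ref{stop}) give the entire
EMT of a general pulse by single integrals with elementary kernels.

\subsection{$T$-constant field}

For the family (C) we write $\aleph$ as $P\Theta(-p)$ plus a rapidly
decreasing function. The latter contributes $O(T^{-1})$ to $Q$. So
(\ref{stop}) holds without the memory term, and the terms retained in it are
independent of the switching. For example,
\begin{multline}
\langle T_{11}\rangle_{ren}=-\frac1{8\pi^2}\int_0^\infty\frac{ds}{s^3}
e^{-M^2s}\Big[\Theta(s_*-s)\frac{(bs)^2}{\sinh^2bs}\,\E s\cot\E s\\
-1+\frac{s^2}3(b^2+\E^2)\Big]+O(T^{-1+\epsilon}). \label{T11}
\end{multline}
In the other components the switching enters only through two constants,
\begin{equation}
N_r=2\int d\Pi\,p^r\,[\aleph-P\Theta(-p)],\qquad r=0,1. \label{Nr}
\end{equation}
The term $P\Theta(-p)$ gives the conduction current
$(q/\pi)\int d\varrho\,P\,(\sqrt{\kappa^2+m^2}-m)$. The part $-m$ cancels the
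second term of (\ref{vacj}). Expanding in $1/\kappa$, with $Z$ and $Z'$ taken
at $\pi/\E$, we find
\begin{align}
\langle j^3\rangle_{ren}&=q\Big[\frac{Z\kappa}\pi+N_0
-\frac{Z'}{2\pi\kappa}\Big]+O(T^{-2+\epsilon}),\label{Cj}\\
\langle T_{00}+T_{33}\rangle_{ren}&=\frac{Z\kappa^2}\pi+2N_0\kappa+2N_1
-\frac{Z'}{2\pi}+O(T^{-1+\epsilon}).\label{CT}
\end{align}
The first terms of (\ref{Cj}) and (\ref{CT}) are those of \cite{GG08}, where
the density of created pairs is $n^{cr}=Z\kappa/2\pi$. So is the term
$\pi^{-1}Y(\pi/\E)\ln\kappa$ contained in (\ref{T11}). As a further check, the
explicit terms of (\ref{stop}), (\ref{Cj}) and (\ref{CT}) satisfy
$d\langle T_{00}\rangle/dt=E\langle j^3\rangle$ through order $\kappa^{-1}$.

\section{Thermal initial state}

\subsection{Representation uniform in the temperature}

For a thermal state, (\ref{exact}), (\ref{d}), (\ref{K1}) and (\ref{K2}) give
\begin{multline}
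\langle T_{\mu\mu}\rangle_{ren}=\int d\Pi\;\bv_\mu\cdot
(\mathcal N\ba_0+f\ba_2)+T^{(2)}_{\mu\mu}
+\int d\varrho\,\eta_\mu F_\kappa V+O(T^{-1+\epsilon}), \label{thT}
\end{multline}
\begin{multline}
\langle j^3\rangle_{ren}=q\int d\Pi\,(\mathcal N\ba_0+f\ba_2)_3
+\frac q\pi\int d\varrho\,mF_\kappa P\\
+\frac1E\frac d{dt}\Big[T^{(2)}_{00}+\int d\varrho\,F_\kappa V\Big]
+O(T^{-2+\epsilon}), \label{thj}
\end{multline}
where $\mathcal N=f+2F\aleph\,\Theta(k)$. The remainders are uniform in
$\beta$. In particular, the temperature may grow with $T$ at any rate.

The term $\mathcal N\ba_0$ describes the accelerated initial particles and the
Pauli-blocked creation of pairs. The term $f\ba_2$ is the thermal correction
to the linear polarization. The nonlinear polarization $V=O(\E^4)$ is
multiplied by the Pauli factor of those modes which are passing through $k=0$
at the time of observation. For $\mu_\pm=0$ this factor is
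\begin{equation}
F_\kappa=\tanh\big(\tfrac12\beta\sqrt{\kappa^2+m^2}\big).
\end{equation}
It depends on the accumulated momentum, so it is not a local function of the
field and the temperature. We now examine two limits for the family (C).

\subsection{Large increment of kinetic momentum}

Let $\beta$ be fixed, so that $\beta\kappa\to\infty$. Then $F_\kappa-1$ is
exponentially small. The function $f$ is concentrated near $k=\kappa$, and the
terms $f\ba_2$ fall into the remainders. Hence (\ref{stop}) without the memory
term, and (\ref{T11}), hold at every fixed temperature and chemical potential.
Equations (\ref{Cj}) and (\ref{CT}) hold with
\begin{equation}
N_r\;\to\;N_r+\int d\Pi\,p^rf\,(1-2\aleph).
\end{equation}
The thermal current thus tends to $q\int d\Pi\,f(1-2\aleph)$. In a weak field
this is close to the current of all initial particles moving at the speed of
light. It does not decay exponentially, contrary to the estimate of
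\cite{GG08} for $M\beta\ll1\ll\beta\kappa$.

\subsection{High temperatures and the consistency restriction}

Let $\mu_\pm=0$ and $\beta\kappa\to0$. Denote by $W$ the increase of the
energy density since $t=0$. Since $F\le\beta\omega_0/2$, the created pairs
contribute $O(\beta\kappa^3)$ to $W$ and $O(\beta\kappa^2)$ to the current.
The polarization terms are $O(|\ln M\beta|)$. In the term $f\ba_0$ we rescale
the momenta by $\beta$ and expand in $\beta\kappa$, using
\[
\int d\Pi\,f\,\frac{m^2}{\omega_0^3}\simeq\frac2{3\pi^2}\int_0^\infty
\frac{2\omega_0\,d\omega_0}{e^{\beta\omega_0}+1}=\frac1{9\beta^2}.
\]
This term dominates, and
\begin{equation}
\langle j^3\rangle_{ren}=\frac{q\kappa}{9\beta^2}[1+o(1)],\qquad
W=\frac{\kappa^2}{18\beta^2}[1+o(1)] .
\end{equation}
The coefficient $1/9$ replaces the value $4/9$ of \cite{GG08}. It agrees with
the known plasma frequency, $\omega_{pl}^2=4\pi q^2/9\beta^2$ \cite{LeB}. The
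condition of small back-reaction, $W\ll E^2/8\pi$ at $t=T$, is then the usual
screening condition $(\omega_{pl}T)^2\ll1$, that is,
\begin{equation}
\E T^2\ll\frac3{2\sqrt\pi\,|q|}\;\beta\E T . \label{restr}
\end{equation}
The high-temperature restriction of \cite{GG08,GGPRL} for a strong field is
$\E T^2\ll3\pi^2/(q^2\beta\E T)$. It counts only the energy of the created
pairs, and it weakens as the temperature rises. When the whole work of the
field is counted, the restriction becomes stronger instead.

\section{Discussion and summary}

We have found the one-loop mean EMT in a pair-creating field up to a vanishing
remainder, and the mean current through order $T^{-1}$. For the vacuum state
there are two contributions. The first is that of a classical gas. Its
distribution must include the second-derivative term of (\ref{aleph}), which
affects the energy at the same order as vacuum polarization does. The second
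is the local tensor (\ref{pol}), in which $U$ is weighted by $1-P$.

This division rests on the convention that particles are born at $k=0$. The
sums (\ref{plus}) and (\ref{stop}) involve no convention. They also settle the
meaning of the divergence at the first pole that was met in \cite{CFP}. It
needs no ultraviolet counterterm, because it is cut off at the distance
$e^{-\gamma}/4\kappa^2$ set by the momentum that the field has supplied.

For the thermal state, the single representation (\ref{thT}), (\ref{thj})
covers weak and strong fields at all temperatures. In the $T$-constant field
at fixed temperature, the transverse pressure and the trace lose all memory of
the switching and of the initial state, including in their constant terms. The
other components retain it only through $N_0$ and $N_1$.

The results have limits. We have not evaluated $N_0$ and $N_1$, which depend on
the switching profile. The estimates are not claimed to be uniform as
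$M\to0$. Fields that change sign, in which a mode passes through $k=0$ more
than once, are excluded, and so are radiative corrections.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

We put $\Lambda=T^\delta$ with a small $\delta>0$. The symbol $O_r$ means
$O(T^{-r}\Lambda^{C})$, where the exponent $C$ is an absolute number. At the
end $\delta$ is chosen so that $C\delta<\epsilon$. The derivative $\partial_t$
is taken at fixed $k$, and $\D=\partial_t+\E\partial_k$ is the derivative at
fixed $p$. For the family (S), the bound $|d\E^2/dt|\le C\dot\kappa/T$ gives
\begin{equation}
|\E^2(t)-\E^2(t')|\le C|\kappa(t)-\kappa(t')|/T,\qquad \E^2\le C\kappa/T .
\label{lip}
\end{equation}
The second inequality also holds for (C) at the observation time.

\subsection{Adiabatic expansion}

We use the standard superadiabatic construction \cite{Nen}. Define
\begin{equation}
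\ba_{j+1}=-\frac{\bh\times\D\ba_j}{2\omega^2}
-\frac{\ba_0}2\sum_{i=1}^j\ba_i\cdot\ba_{j+1-i}.
\end{equation}
The second term makes $\sum\ba_j$ a unit vector order by order. Differentiate
this normalization at order $j$ and use
$\sum_{i=1}^j\ba_i\cdot(\bh\times\ba_{j+1-i})=0$. By induction one finds
$\bh\cdot\D\ba_j=0$, and hence
\begin{equation}
\D\ba_j=2\bh\times\ba_{j+1},\qquad \D(\bh\cdot\ba_j)=\E\,(\ba_j)_3 .
\label{bal}
\end{equation}
The exact solution also obeys $\D(\bh\cdot\bn)=\E n_3$. The vectors $\ba_j$
with odd $j$ point along the second axis and do not enter the mean values.
Each $\ba_j$ is a sum of monomials $\E^{(l_1)}\cdots\E^{(l_r)}$ with
$\sum(l_i+1)=j$. Their coefficients are smooth homogeneous functions of
$(k,m)$ of degree $-j-r$.

Call a point $(t,k,m)$ \emph{adiabatic} if $\omega\ge\Lambda$ or, for (S), if
$\E\le2/\Lambda$. At such points
$|\E^{(l)}|\omega^{-l-2}\le C(\Lambda\omega)^{-(l+1)/2}$, so
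$|\ba_j|\le C_j(\Lambda\omega)^{-j/2}$. Let $\bA$ be the sum
$\ba_0+\dots+\ba_L$ normalized to unit length, and let
$\mathbf r=\D\bA-2\bh\times\bA$. By (\ref{bal}), $|\mathbf r|/\omega$ is
bounded by monomials of order greater than $L$.

Call a quantity \emph{negligible} if it is $O((T\omega_0)^{-N})$ for any
prescribed $N$, once $L$ is large enough. For quantities integrated over $p$
we replace $\omega_0$ by $m$. Up to the observation time, each $|\E^{(l)}|$ has
the time integral $O(T)$, and $\omega_0\le CT\omega$. Hence
$\int|\mathbf r|\,dt$ over adiabatic points is negligible.

Let $\mathbf e_2$ be the normalized projection of the second axis on the plane
orthogonal to $\bA$, and let $\mathbf e_1=\mathbf e_2\times\bA$. The matrix of
$\D-2\bh\times$ in this orthonormal frame is antisymmetric. So
$I=\bn\cdot\bA$ and $\zeta=\bn\cdot(\mathbf e_1+i\mathbf e_2)$ obey
\begin{equation}
\D I=O(|\mathbf r|),\qquad \D\zeta=i\Omega\zeta+O(|\mathbf r|),\qquad
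\Omega=2\bh\cdot\bA-\mathbf e_2\cdot\D\mathbf e_1 . \label{Iz}
\end{equation}
For $\omega\ge\Lambda$, the difference $\Omega-2\omega$ and its
$k$-derivatives are $O(\omega^{-1})$.

Until a mode meets a nonadiabatic point,
$\bn-\bA=-\int^t\mathcal R(t,t')\,\mathbf r(t')\,dt'$, where $\mathcal R$ is
the rotation generated by (\ref{bloch}). This difference is negligible. So are
its derivatives in $t$ and $p$ when $|t|\le CT\Lambda$, since a
$p$-derivative of $\mathcal R$ costs a factor $2|t-t'|$. For $\bn^0$ the same
holds for derivatives in $\E\ge c/\Lambda$, each of which costs a factor
$O(\omega^2/\E^2)$ under the integral.

In a constant field we may integrate (\ref{Iz}) from $k=\pm\infty$. Where
$\E/\omega^2$ is small, this gives
\begin{equation}
I=1-2P\Theta(k),\qquad \zeta=\zeta_\infty\Theta(k)\,e^{i\int\Omega\,dk/\E},
\qquad|\zeta_\infty|^2=4P(1-P), \label{cI}
\end{equation}
up to $O((\E/\omega^2)^L)$. The amplitude $\zeta$ enters $\bh\cdot\bn^0$ with
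the factor $|\bh\times\bA|$, which is $O(\omega^{-2})$ by (\ref{bal}). This
proves $\bh\cdot\boldsymbol\Delta=O(k^{-2})$, as used in (\ref{virial}).

For $\nu\gg1$, (\ref{cI}) holds at all $k$ and $P$ is exponentially small.
Thus $-\sum_{j\ge2}\int\bh\cdot\ba_j\,dk/2\pi$ is the asymptotic series of
$(1-P)U$. The identity (\ref{virial}) holds for each $\ba_j$ separately, which
extends this statement to the other components. Put
$\bw=\ba_4+\ba_6+\dots+\ba_L$ with $L$ even, and let $\bw^0$ be its part
without derivatives of $\E$. We have shown that
\begin{equation}
-\int\frac{dk}{2\pi}\,\bv_\mu\cdot\bw^0=\eta_\mu V+O(m^2\nu^{-L}).
\label{series}
\end{equation}
This relation may be differentiated in $\E$, as may the asymptotic series of
$\Psi$.

\subsection{Passage through the region of pair creation}

Call a mode \emph{active} if it has met a nonadiabatic point by the time $t$.
Active modes have $m<\Lambda$ and $|p|\le CT$. For the other modes both
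$\bn-\bA$ and $\aleph\Theta(k)$ are negligible.

Take an active mode of the family (S). By (\ref{lip}), $\E\ge1/\Lambda$ while
$|k|\le3\Lambda$. In this interval $\partial_k\bn=2u\,\bh\times\bn$ with
$u=1/\E$, and
\[
u(k)=u(0)\,[1+3\lambda_1k+(4\lambda_2+2\lambda_1^2)k^2]+O_3,\qquad
\lambda_1=O_1,\quad\lambda_2=O_2 ,
\]
which defines $\lambda_1$ and $\lambda_2$. We reduce this equation to that of
a constant field, in the spirit of the normal form of \cite{CLP}. Put
\[
\rho e^{i\alpha}=1+(k-im)(\lambda_1+\lambda_2k),\qquad
\tilde k=k+(k^2+m^2)(\lambda_1+\lambda_2k),
\]
so that $\tilde k+im=(k+im)\rho e^{i\alpha}$. Direct expansion gives
\begin{gather*}
\rho\,\frac{d\tilde k}{dk}=1+3\lambda_1k+(4\lambda_2+2\lambda_1^2)k^2
+m^2(\lambda_2+\tfrac12\lambda_1^2)+O_3,\\
\alpha=-m\lambda_1+m(\lambda_1^2-\lambda_2)k+O_3 .
\end{gather*}
Hence $u=\tilde u\,\rho\,d\tilde k/dk+O_3$, with the constant
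$\tilde u=u(0)-m^2u''(0)/8$. A rotation about the second axis through the
angle $\alpha$ multiplies $k+im$ by $e^{i\alpha}$. The rotated vector
$\tilde\bn$ therefore obeys
\[
\frac{d\tilde\bn}{d\tilde k}
=\big(2\tilde um,\;m(\lambda_1^2-\lambda_2),\;2\tilde u\tilde k\big)
\times\tilde\bn+O_3 .
\]
Up to $O_3$ and a fixed rotation about the third axis, this is the problem for
the constant field $1/\tilde u$ and the squared mass $m^2+O_4$. Its transition
probability is $e^{-\pi m^2\tilde u}+O_4=\aleph+O_4$.

It remains to match the adiabatic vectors on $2\Lambda\le|k|\le3\Lambda$. Let
$\tilde\bA$ be the adiabatic vector of the constant-field problem, transformed
back. Both $\bA$ and $\tilde\bA$ are unit vectors close to $\ba_0$, with
bounded $k$-derivatives. Both solve the original equation with a defect that
is $O_3$ together with its $k$-derivatives. Put $\mathbf y=\bA-\tilde\bA$ and
$\mathbf S=\bA+\tilde\bA$. Since $\mathbf S\cdot\mathbf y=0$, the equation
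$\partial_k\mathbf y=2u\,\bh\times\mathbf y+O_3$ implies
\[
\mathbf y=-\frac{\E}{2\,\mathbf S\cdot\bh}\;\mathbf S\times\partial_k\mathbf y
+O_3,\qquad \mathbf S\cdot\bh\ge\Lambda .
\]
Each iteration of this relation gains a factor $\Lambda^{-1}$, so
$\mathbf y=O_3$. The evolution is a rotation and does not amplify errors.
Together with (\ref{Iz}), this proves that for active modes with
$k\ge3\Lambda$
\begin{equation}
I=1-2\aleph+O_3 . \label{Iout}
\end{equation}

For the family (C), $\int^\infty|\mathbf r|\,dt$ converges. So the limit
defining $\aleph$ exists, and (\ref{Iout}) follows directly from (\ref{Iz}).
Now let $\omega_0$ be large. If $m\ge\omega_0/2$ or $p\ge\omega_0/2$, then
$\omega\ge\omega_0/2$ at all times, and both $\aleph$ and $P\Theta(-p)$ are
$O(\omega_0^{-N})$. If $p\le-\omega_0/2$, then at $t=\tau$ both $\bn$ and
$\bn^0$ equal $\bA+O(\omega_0^{-N})$. Afterwards they obey the same equation,
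so $\aleph=P+O(\omega_0^{-N})$. This proves the rapid decrease of
$\aleph-P\Theta(-p)$. In particular, below we may put $\aleph=P$ for
$p<-\Lambda$.

\subsection{Oscillating terms}

Let $K=\Lambda^3$. Let $\chi(k)$ be a smooth cutoff equal to 1 for $|k|\le K$
and to 0 for $|k|\ge2K$. Replacing $\bn$ by $(1-2\aleph\Theta)\bA$ in
(\ref{d}) gives, apart from the second component and negligible terms,
\begin{equation}
\bd^{ad}=-\bw+2\aleph\,\Theta(k)\,(\ba_2+\bw).
\end{equation}
We claim that
\begin{equation}
\int(1-\chi)F\,\bv_\mu\cdot(\bd-\bd^{ad})\,dk=O_1,\qquad
\int(1-\chi)F\,(d_3-d_3^{ad})\,dk=O_2 . \label{osc}
\end{equation}
With $\chi'$ in place of $1-\chi$, both integrals are $O_3$.

Only active modes with $k\ge K$ matter. They fill a range of length $O(T)$, on
which $|\bv_\mu|\le CT$. So the error in (\ref{Iout}) gives the stated orders,
and it remains to show that the terms with $\zeta$ are negligible.

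Use a smooth partition of unity in $p$, with supports of length $M$. On a
patch that contains such a mode, fix the times $t_\mp$ at which this mode has
$k=\mp3\Lambda$. For (C) take $t_-=0$ if $p>-3\Lambda$. Then
$t_+-t_-\le C\Lambda^2$, and the whole patch evolves adiabatically outside
$[t_-,t_+]$. Up to a negligible error,
\[
\zeta(t)=\zeta_+e^{i\Phi},\qquad \Phi=\int_{t_+}^t\Omega\,dt',
\]
where $\zeta_+$ is computed from $\mathcal R(t_+,t_-)\bA(t_-)$. Hence
$\partial_p^r\zeta_+=O(\Lambda^{2r})$. After $t_+$ one has $k>m$, so
$\partial_p\Omega=2k/\omega+O(\Lambda^{-1})\ge1$. It follows that
\[
\partial_p\Phi\ge t-t_+\ge cK,\qquad |\partial_p^r\Phi|\le C_r(t-t_+)
\quad(r\ge1).
\]
By (\ref{Fb}), each integration by parts in $p$ gains a factor
$C\Lambda^2/K=C/\Lambda$. There are $O(T)$ patches, so the sum is negligible.
This proves (\ref{osc}).

In a constant field $\E\ge c/\Lambda$, with $F=1$ and $\aleph=P$, the
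integrals (\ref{osc}) are negligible. This follows from (\ref{cI}) by
integration by parts in $k$, since $\Omega/\E\ge ck$.

\subsection{Estimates of the remainders}

We prove (\ref{K1}) and (\ref{K2}) level by level. By (\ref{Fb}),
\begin{equation}
F=F_\kappa+O(|k|/\kappa),\qquad
F=F_\kappa-k\,\partial_\kappa F_\kappa+O(k^2/\kappa^2). \label{Ft}
\end{equation}
For $|k|\le\kappa/2$ this is Taylor's formula. For larger $|k|$ it follows
from $|F|\le1$ and $|\partial_\kappa F_\kappa|\le C/\kappa$.

\paragraph{Levels with $m\ge\Lambda$ or $\E(t)\le1/\Lambda$.}
Here $\nu\ge c\Lambda m$, so $P$ and the remainder in (\ref{series}) are
negligible. If $m\ge\Lambda$, there are no active modes. Otherwise
(\ref{lip}) shows that all active modes have $k\ge cT/\Lambda^2$. Then
(\ref{osc}) holds without the factor $1-\chi$, and the term with $\aleph$ in
$\bd^{ad}$ contributes $O_2$. In either case $\bd$ may be replaced by $-\bw$.

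Write $\bw=\bw^0+\bw^1+O(T^{-2}\omega^{-5})$, where $\bw^1$ is linear in
$\dot\E$. The structure of the monomials gives
$\bw^0=O(\E^4\omega^{-8})$ and $\bw^1=O(T^{-1}\E^2\omega^{-7})$. Sorting
(\ref{bal}) by the number of time derivatives, we get
\[
w_3^0=\partial_k(\bh\cdot\bw^0),\qquad
w_3^1=\partial_k(\bh\cdot\bw^1)+\E^{-1}\partial_t(\bh\cdot\bw^0).
\]
Insert (\ref{Ft}), use $\E^2/\kappa\le C/T$, and integrate the term
$k\,\partial_k(\bh\cdot\bw^0)$ by parts. The result is
\begin{align*}
\int F\,\bv_\mu\cdot\bw\,dk&=F_\kappa\int\bv_\mu\cdot\bw^0\,dk
+O(T^{-1}m^{-3}),\\
\int F\,w_3\,dk&=\frac1\E\frac d{dt}\Big[F_\kappa\int\bh\cdot\bw^0\,dk\Big]
+O(T^{-2}m^{-4}).
\end{align*}
By (\ref{series}), these are the required terms. The errors are integrable
with respect to $d\varrho$.

\paragraph{Levels with $m<\Lambda$ and $\E(t)>1/\Lambda$.}
Now $\kappa\ge cT/\Lambda^2$ and $|t|\le CT\Lambda$. By (\ref{osc}) we may
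replace $\bd$ by $\hat\bd=\chi\bd+(1-\chi)\bd^{ad}$. Let $\hat\bd^0$ be the
same vector for the constant field equal to $\E(t)$. We show that
\begin{equation}
J_\mu\equiv\int\bv_\mu\cdot(F\hat\bd-F_\kappa\hat\bd^0)\,dk=O_1,\qquad
\frac{dJ_0}{dt}=O_2 . \label{J}
\end{equation}

Consider first the part with the factor $\chi$. Fix $|k|\le2K$. For
$-3K\le k'\le k$ and $0\le\xi\le1$, let $\E_\xi(k')$ be the field at the
momentum increment $\kappa(t)+\xi(k'-k)$. Solve
$\E_\xi\partial_{k'}\bn^\xi=2\bh\times\bn^\xi$, starting at $k'=-3K$ from the
vector $\bA$ of the field $\E_\xi$. By A.1, the values at $k'=k$ for $\xi=1$
and $\xi=0$ agree with $\bn$ and $\bn^0$. The errors are negligible together
with their time derivatives.

Each of the derivatives $\partial_\xi$ and $\partial_t$ acts on the
coefficient and on the initial value through a $\kappa$-derivative of the
field, and so yields a factor $O_1$. The propagators are rotations and the
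interval has length at most $5K$. Duhamel's formula then gives
$\partial_\xi\bn^\xi=O_1$, $\partial_t\bn^\xi=O_1$ and
$\partial_t\partial_\xi\bn^\xi=O_2$. Thus $\bn-\bn^0=O_1$ and
$\partial_t(\bn-\bn^0)=O_2$. The differences $F-F_\kappa$, $\aleph-P$ and the
term of $\ba_2$ with $\dot\E$ obey the same bounds. This proves (\ref{J}) for
the first part.

The part with the factor $1-\chi$ is a sum of integrals $\int GH\,dk$. Here
$G=F$ or $G=F\aleph$ depends only on the mode. The function $H$ is $1-\chi$
times $-\bv_\mu\cdot\bw$ or $2\Theta\,\bv_\mu\cdot(\ba_2+\bw)$, respectively.
Let $G^0=F_\kappa$ or $F_\kappa P$, and let $H^0$ be the constant-field value
of $H$. As in (\ref{Ft}), now dividing the range at $|k|=cT/\Lambda^2$,
\[
G=G^0+\omega\,O_1,\qquad G=G^0-k\,\dot G^0/\E+\omega^2O_2 .
\]
Also $H^0=O(\omega^{-3})$ and $H-H^0=O(T^{-1}\omega^{-2})$. This gives the
first estimate in (\ref{J}).

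For $\mu=0$, the product $\bh\cdot\ba_2$ contains no $\dot\E$. Hence
$\partial_kH=O(\omega^{-4})$, both $\partial_tH$ and $H-H^0$ are
$O(T^{-1}\omega^{-3})$, and $\partial_t(H-H^0)=O(T^{-2}\omega^{-3})$. Since
$\D G=0$,
\[
\frac d{dt}\int GH\,dk=\int G\,(\E\partial_kH+\partial_tH)\,dk
=\frac d{dt}\Big[G^0\!\int H^0dk\Big]+O_2 .
\]
This completes the proof of (\ref{J}).

By (\ref{V}) and the last remark of A.3, the difference
$\int\bv_\mu\cdot\hat\bd^0\,dk/2\pi-\eta_\mu V$ is negligible, uniformly for
$c/\Lambda\le\E\le C$. Its second derivative in $\E$ is $O_0$, by A.1 and
Duhamel's formula. By Taylor's formula its first derivative is then negligible
too. So (\ref{J}) gives
\[
\int\frac{dk}{2\pi}F\,\bv_\mu\cdot\hat\bd=\eta_\mu F_\kappa V+O_1,\qquad
\frac d{dt}\int\frac{dk}{2\pi}F\,\bh\cdot\hat\bd=\frac{d(F_\kappa V)}{dt}+O_2 .
\]
For the current we use (\ref{bal}) and $\D F=\D\aleph=0$, which imply
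\[
\D(F\,\bh\cdot\hat\bd)=\E F\big[\hat d_3-2m\aleph\,\delta(k)
+\chi'\,\bh\cdot(\bd-\bd^{ad})\big].
\]
Integrate over $k$ and divide by $\E>1/\Lambda$. The last term gives $O_3$ by
A.3, and $\aleph=P+O_2$ at $k=0$. Therefore
\[
\int\frac{dk}{2\pi}F\hat d_3=\frac m\pi F_\kappa P
+\frac1\E\frac{d(F_\kappa V)}{dt}+O_2 .
\]
The sum over levels with $m<\Lambda$ costs a factor $C\Lambda^2$. Adding the
two groups of levels proves (\ref{K1}) and (\ref{K2}).

\end{document}
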